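\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\def\p{\partial}
\def\e{\epsilon}
\def\R{\mathbb R}
\def\M{\mathfrak M}
\def\hm{\widehat m}

\begin{document}
\title[Hawking mass, Brown--York mass and horizons]{The sharp Brown--York bound for Hawking masses and the existence of horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 83C57; Secondary 53C21, 53E10}

\begin{abstract}
We find the best upper bound, in terms of the area and the Brown--York mass of the boundary, for the Hawking mass of a connected minimizing hull in a compact three manifold with nonnegative scalar curvature. Equality characterizes Schwarzschild annuli. This gives an optimal form of the criterion of Shi and Tam for the existence of horizons. The proof couples a conformal deformation to weak inverse mean curvature flow by a fixed point argument.
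\end{abstract}

\maketitle

\section{Introduction}

This paper compares the Brown--York mass of the boundary of a compact three manifold with the Hawking masses of surfaces inside it, and applies the comparison to the detection of horizons. We consider the time symmetric case, where a horizon is a closed embedded minimal surface that bounds a domain.

Thorne's hoop conjecture predicts a horizon whenever the mass of a region is large compared with its size. Shi and Tam \cite{ST2} proved a precise statement of this kind. Let $\Omega$ be compact and simply connected with nonnegative scalar curvature, and let its boundary $\Sigma$ be connected with positive Gauss and mean curvature. They showed that
\begin{equation}\label{old}
m_H(\p E)\le m_{BY}(\Sigma)
\end{equation}
for every connected minimizing hull $E$. From sets that are minimizing only in a subdomain they built an invariant $m(\Omega)$, and they deduced that $\Omega$ contains a horizon if $m(\Omega)>m_{BY}(\Sigma)$.

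Equality in \eqref{old} occurs only in flat space. In the Schwarzschild manifold of mass $m$, the coordinate sphere of area $4\pi R^2$ has Brown--York mass $R-\sqrt{R^2-2Rm}$, which can be as large as $2m$. Later work accounts for this difference when the boundary is special. Miao \cite{M2} obtained the sharp bound for the area of a horizon when $\Sigma$ is metrically round. Lu and Miao \cite{LM} obtained a weighted inequality when $\Sigma$ embeds suitably in a Schwarzschild manifold. Upper bounds for the Bartnik mass also control Hawking masses; that of Miao and Piubello \cite{MP} involves a measure of the roundness of $\Sigma$. Alaee, Lesourd and Yau \cite{ALY} carried \eqref{old}, in its linear form, over to Jang graphs of initial data sets.

We prove the Schwarzschild inequality for all boundaries and all hulls allowed in \eqref{old}. If $|\Sigma|=4\pi R^2$, then
\begin{equation}\label{new}
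m_{BY}(\Sigma)\ \ge\ R-\sqrt{R^2-2R\,m_H(\p E)} .
\end{equation}
For a strictly minimizing hull of positive Hawking mass, equality holds exactly when $\Omega\setminus E$ is a Schwarzschild annulus (Theorem \ref{main}). Equivalently, $m_H(\p E)\le\M(\Sigma)$, where
\begin{equation}\label{threshold}
\M(\Sigma)=\begin{cases} m_{BY}(\Sigma)-\dfrac{m_{BY}(\Sigma)^2}{2R}, & m_{BY}(\Sigma)\le R,\\[6pt] R/2, & m_{BY}(\Sigma)\ge R.\end{cases}
\end{equation}
The second case is elementary; the content lies in the first. It is essential that $\p E$ need not be minimal, since the inequality is to be applied in manifolds without horizons.

As a consequence, $\Omega$ contains a horizon as soon as $m^*(\Omega)>\M(\Sigma)$, where $m^*(\Omega)$ is an enlargement of the invariant of Shi and Tam (Theorem \ref{horizon}). No smaller continuous function of $R$ and $m_{BY}(\Sigma)$ can replace $\M$. We do not determine the best bound for a fixed nonround boundary metric, and we do not treat disconnected hulls.

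The paper is organized as follows. Section 2 contains the examples that show sharpness, and two inequalities for inverse mean curvature flow. In Section 3 we prove \eqref{new} and its rigidity statement. Section 4 gives the criteria for horizons.

As in \cite{ST2}, we use the quasi-spherical extensions of \cite{Ba,ST1} and the flow of Huisken and Ilmanen \cite{HI}. Before extending, we raise the mean curvature of $\Sigma$ by a conformal change that fixes its metric, a device used for instance in \cite{MMT}. The new feature is that this change is allowed to create negative scalar curvature, in an amount prescribed by the inverse mean curvature flow \emph{of the deformed metric}. The gain in total mean curvature then exceeds the loss in the Geroch formula by the required amount. The way we estimate the gain is akin to the level set method for Robin problems \cite{Da}.

\section{Hawking mass of hulls and inverse mean curvature flow}

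Throughout, $(\Omega,g)$ is a compact, connected, simply connected three manifold whose boundary $\Sigma$ is smooth and connected, with positive Gauss curvature and positive mean curvature. We write $|\Sigma|=4\pi R^2$ and denote scalar curvature by $S$. The unit sphere in $\R^3$ has $H=2$. If $H_0$ is the mean curvature of the isometric embedding of $\Sigma$ in $\R^3$, then
\[
m_{BY}(\Sigma)=\frac1{8\pi}\int_\Sigma(H_0-H),\qquad
m_H(\p E)=\sqrt{\frac{|\p E|}{16\pi}}\Big(1-\frac1{16\pi}\int_{\p E}H^2\Big).
\]
The notation $E\subset\subset\Omega$ means that $\overline E$ lies in the interior. Such a set is a minimizing hull in an open set $U$ if $|\p E|\le|\p F|$ whenever $E\subset F\subset\subset U$. It is strictly minimizing if equality forces $F=E$ almost everywhere.

We begin with the examples that determine the form of \eqref{threshold}.

\begin{prop}\label{examples}
Let $R,\mu>0$. There are manifolds $\Omega_i$ as above, with $S\ge0$, boundary area $4\pi R^2$ and no horizons, and strictly minimizing hulls $E_i\subset\subset\Omega_i$, such that $m_{BY}(\p\Omega_i)\to\mu$ and $m_H(\p E_i)-\M(\p\Omega_i)\to0$. If $\mu<R$, one manifold realizes both limits.
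\end{prop}

\begin{proof}
Suppose $\mu<R$ and put $m=\mu-\mu^2/2R$. Choose a smooth nondecreasing function $m(\varrho)<\varrho/2$ on $(0,R]$, equal to $0$ near $0$ and to $m$ near $R$. The metric $(1-2m(\varrho)/\varrho)^{-1}d\varrho^2+\varrho^2g_{S^2}$ has $S=4m'/\varrho^2\ge0$ and Brown--York mass $\mu$. The coordinate spheres are strictly mean convex. Hence there is no horizon and they bound strictly minimizing hulls. Those near the boundary have Hawking mass $m$.

Suppose $\mu\ge R$. Some prolate ellipsoid, or the sphere, has area $4\pi R^2$ and $\int H_0=8\pi\mu$. By uniformization and Moser's argument, as in \cite{MS}, a round metric can be joined to its metric by a path $\gamma_t$ of positively curved metrics with a common area form, constant near both ends. For large $L$, the collar $L^2dt^2+\gamma_t$ has $S>0$ and minimal leaves. Close its round end by a rotationally symmetric cap with $S>0$ and weakly mean convex leaves. Multiply the metrics of the leaves by $e^{\e\chi}$, where $\chi$ is nondecreasing, vanishes near the tip, and has positive derivative at all minimal leaves. For small $\e>0$ we still have $S>0$, and all leaves are strictly mean convex. As $\e\to0$, the Brown--York mass tends to $\mu$ and the Hawking mass of a leaf near the boundary tends to $R/2$. A rescaling restores the boundary area.
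\end{proof}

It is convenient to allow sets that are not hulls. For $E\subset\subset\Omega$ with boundary of class $C^1\cap W^{2,2}$, put
\[
A(E)=\inf_{E\subset F\subset\Omega}|\p F|,\qquad
\hm(E)=\sqrt{\frac{A(E)}{16\pi}}\Big(1-\frac1{16\pi}\int_{\p E}H_+^2\Big).
\]
Since $\Sigma$ is strictly mean convex, $A(E)<4\pi R^2$. For a minimizing hull in $\Omega$ we have $\hm(E)=m_H(\p E)$.

Next we recall what we need from \cite{HI}. Let $M$ be a complete, simply connected, asymptotically flat three manifold with one end. Let $E$ be a bounded connected open set with connected complement, which is either smooth or a strictly minimizing hull with $C^{1,1}$ boundary. Let $u\ge0$ be the proper, locally Lipschitz weak solution of inverse mean curvature flow starting from $E$, extended by zero on $E$. Let $E'$ be the strictly minimizing hull of $E$. Write $E_0=E'$, $E_t=\{u<t\}$ for $t>0$, and
\[
N_t=\p E_t,\qquad |N_0|=4\pi\sigma^2,\qquad r=\sigma e^{u/2}.
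\]
The following facts hold with no sign condition on $S$; see \cite[\S1, Lemma 4.2, \S5 and Lemma 7.4]{HI}.

\begin{enumerate}
\item[(F1)] The set $E'$ is the interior of $\{u=0\}$ and has least perimeter among bounded sets containing $E$. The surface $N_0$ is $C^{1,1}$ and minimal away from $\p E$. Almost everywhere on $N_0\cap\p E$, its mean curvature is nonnegative and equals that of $\p E$. Each $N_t$ is connected, of class $C^1\cap W^{2,2}$, and has area $4\pi\sigma^2e^t$. Also $N_t\to N_0$ in $C^1$ as $t\downarrow0$, and $H=|\nabla u|$ a.e.\ on $N_t$ for a.e.\ $t$.
\item[(F2)] If $v$ is Lipschitz with compact support in $M\setminus\overline E$, then
$\int(|\nabla(u-v)|-|\nabla u|-v|\nabla u|)\ge0$. If $F\supset E_t$ is bounded, then
\[
|N_t|+\int_{F\setminus E_t}|\nabla u|\le|\p F|.
\]
\item[(F3)] We have $\limsup_{t\to\infty}m_H(N_t)\le m_{ADM}(M)$ and
\[
m_H(N_t)\ge m_H(N_0)+\frac1{16\pi}\int_{E_t\setminus E'}S\,|\nabla r|.
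\]
\end{enumerate}

The first lemma uses the flow as a calibration. It is the point where the area of the boundary enters.

\begin{lemm}\label{calib}
Suppose $E'\subset\subset\Omega\subset M$ and $|\p\Omega|=4\pi R^2$. Let $y\ge0$ be Lipschitz on $\Omega\setminus E$ and vanish on $\p\Omega$. Let $\Psi(r,y)$ be smooth with $\Psi_y\ge0$. Suppose that $\psi=\Psi(\cdot,0)$ is nondecreasing and that $\psi'(r)/r$ is nonincreasing. Then
\[
\frac1{4\pi}\int_{\Omega\cap\{u>0\}}\frac{\Psi_y|\nabla y|-\Psi_r|\nabla r|}{r^2}
\ \ge\ \frac1{4\pi\sigma^2}\int_{N_0}\Psi(\sigma,y)-\psi(R).
\]
\end{lemm}

\begin{proof}
Extend $y$ by zero outside $\Omega$, and put $X=\Psi(r,y)-\psi(r)$. Let $\chi$ be $0$ on $[0,\delta]$, $1$ on $[2\delta,\infty)$ and linear in between. Apply (F2) to small positive multiples of $v=\chi(u)X/r^2$. With $\nu=\nabla u/|\nabla u|$, this gives
\[
0\le\int_{\{\nabla u\ne0\}}\big(-\langle\nu,\nabla v\rangle-v|\nabla u|\big)+\int_{\{\nabla u=0\}}|\nabla v| .
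\]
Since $\nabla r^{-2}=-r^{-2}\nabla u$, the coarea formula yields
\[
\int\chi(u)\,\frac{X_y|\nabla y|-X_r|\nabla r|}{r^2}\ge\frac1\delta\int_\delta^{2\delta}\!\!\int_{N_t}\frac X{r^2}\,dt .
\]
As $\delta\to0$, the right side tends to $\sigma^{-2}\int_{N_0}\Psi(\sigma,y)-4\pi\psi(\sigma)$. It remains to show that
\begin{equation}\label{bathtub}
\frac1{4\pi}\int_{\Omega\setminus E'}\frac{\psi'(r)|\nabla r|}{r^2}\le\psi(R)-\psi(\sigma).
\end{equation}
Let $\theta(r)\in[0,1]$ be the fraction of the area of the leaf of area radius $r$ that lies in $\Omega$. The left side of \eqref{bathtub} is $\int_\sigma^\infty\psi'\theta\,dr$. By (F2) with $F=\Omega$ and $t=0$, we have $\int_\sigma^\infty r\theta\,dr\le\int_\sigma^Rr\,dr$. With $c=\psi'(R)/R$, it follows that
\[
\int_\sigma^\infty\psi'\theta=\int_\sigma^\infty(\psi'-cr)\theta+c\int_\sigma^\infty r\theta\le\int_\sigma^R(\psi'-cr)+c\int_\sigma^Rr .
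\]
This is \eqref{bathtub}.
\end{proof}

The second lemma deals with the jump from $E$ to $E'$.

\begin{lemm}\label{jump}
If $q\ge0$ is Lipschitz on $\overline{E'}\setminus E$, then
\[
\int_{N_0}q\le\int_{\p E}q+\int_{E'\setminus E}|\nabla q| .
\]
\end{lemm}

\begin{proof}
The set $E\cup(E'\cap\{q<t\})$ contains $E$, so its perimeter is at least $|N_0|$. Hence, for a.e.\ $t>0$,
\[
|N_0\cap\{q\ge t\}|\le|\p E\cap\{q\ge t\}|+|\{q=t\}\cap(E'\setminus\overline E)| .
\]
Integrate in $t$.
\end{proof}

\section{The sharp lower bound for the Brown--York mass}

Our main result is the following.

\begin{theo}\label{main}
Let $(\Omega,g)$ be a compact, simply connected three manifold whose boundary $\Sigma$ is connected, has positive Gauss and mean curvature, and has area $4\pi R^2$. Let $E\subset\subset\Omega$ be a connected open set with boundary of class $C^1\cap W^{2,2}$. Suppose that $S\ge0$ on $\Omega\setminus E$ and $\hm(E)>0$. Then
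\begin{equation}\label{mainineq}
m_{BY}(\Sigma)\ge R-\sqrt{R^2-2R\,\hm(E)} .
\end{equation}
If $E$ is a strictly minimizing hull with $C^{1,1}$ boundary, then equality holds if and only if $\Omega\setminus E$ is isometric to the region between two coordinate spheres in the exterior Schwarzschild manifold of mass $m_H(\p E)$. The inner sphere may be the horizon.
\end{theo}

If $S\ge0$ on all of $\Omega$ and $\hm(E)\le0$, then \eqref{mainineq} follows from the positivity of the Brown--York mass \cite{ST1}. Thus \eqref{new} holds for every connected minimizing hull with $C^{1,1}$ boundary.

The proof needs two more lemmas. The first provides extensions that depend continuously on a parameter. Its smoothing step is a variant of that of Miao \cite{M1}.

Let $M=\Omega\cup(\Sigma\times[0,\infty))$. Let $\rho$ be the second coordinate, continued into a collar of $\Sigma$ in $\Omega$ as minus the $g$-distance to $\Sigma$. Let $\gamma$ be the metric of $\Sigma$. Fix a smooth function $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,\frac12]$ and $\eta=0$ on $[1,\infty)$.

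\begin{lemm}\label{ext}
Let $\phi$ range over a family of positive smooth functions on $\Omega$, equal to $1$ on $\Sigma$ and depending continuously in $C^\infty$ on a parameter in a compact metric space. Suppose that the mean curvature $\tilde H$ of $\Sigma$ in $\phi^4g$ satisfies $C_0^{-1}\le\tilde H\le C_0$. Given $\e>0$, the metrics $\phi^4g$ extend to smooth, complete, asymptotically flat metrics $h$ on $M$ with the following properties.
\begin{enumerate}
\item[(i)] $m_{ADM}(h)\le\frac1{8\pi}\int_\Sigma(H_0-\tilde H)$.
\item[(ii)] Outside $\Omega$, the scalar curvature of $h$ is supported in $\{\rho\le1\}$ and has $L^2$ norm at most $\e$.
\item[(iii)] The level sets of $\rho$ in $\{\rho\ge0\}$ are strictly mean convex. Hence the strictly minimizing hull of any $E\subset\subset\Omega$ is compactly contained in $\Omega$.
\item[(iv)] On $\{0\le\rho\le2\}$, $h$ is uniformly equivalent to $d\rho^2+\gamma$, with a constant depending only on $g$ and $C_0$.
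\item[(v)] For a fixed smooth $E\subset\subset\Omega$, the number $\sigma$ and the function $u\in C^0(\Omega)$ depend continuously on the parameter.
\end{enumerate}
\end{lemm}

\begin{proof}
Embed $\Sigma$ in $\R^3$ as a convex surface, and write the Euclidean metric outside it as $d\tau^2+\gamma_\tau$. Put $a=\tilde H/H_0$. By \cite[Theorem 2.1 and Lemma 4.2]{ST1}, there is a unique $w>0$, equal to $1/a$ on $\Sigma$, such that $w^2d\tau^2+\gamma_\tau$ is scalar flat. This metric is asymptotically flat, its mass satisfies (i), and the level sets of $\tau$ have mean curvature $H_0(\tau)/w$. The equation for $w$ is
\[
H_0\,\p_\tau w=w^2\Delta_{\gamma_\tau}w+K_{\gamma_\tau}(w-w^3).
\]
By the maximum principle, $w$ has positive upper and lower bounds depending only on those of $a$. By parabolic estimates and uniqueness, $w$ depends continuously on $a$ in $C^\infty_{loc}$.

For small $\delta>0$, let $g^+$ be the pullback of this metric by the diffeomorphism
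\[
\tau=\rho+\eta(\rho)\int_0^\rho\big(a^{\eta(\rho'/\delta)}-1\big)\,d\rho' .
\]
We have $\tau=a\rho$ for $\rho\le\delta/2$ and $\tau=\rho$ for $\rho\ge1$. On each level set of $\rho$, the function $\tau-\rho$ is $O(\delta)$ in $C^2$. So these level sets are strictly mean convex for $g^+$.

Extend $\phi^4g$ across $\Sigma$ by a fixed continuous linear extension operator, and call the result $g^-$. On $\{0\le\rho\le\delta/2\}$ we have $g^+-g^-=\rho\,k+O(\rho^2)$. The trace of $k$ along $\Sigma$ vanishes, because the two mean curvatures agree. For $\rho\ge0$ set
\[
h=\eta(2\rho/\delta)\,g^-+(1-\eta(2\rho/\delta))\,g^+ .
\]
In the strip $\{0\le\rho\le\delta/2\}$, the terms of order $1/\delta$ in the scalar curvature of $h$ are multiples of this trace. So are the terms of order one by which the mean curvature of a level set differs from $\tilde H$. Thus the scalar curvature is $O(1)$ and the mean curvature is $\tilde H+O(\delta)$, uniformly in the compact family. One small $\delta$ therefore gives (i)--(iv). The last assertion of (iii) follows from the maximum principle, since the boundary of the hull is minimal away from $\overline E$.

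By (iii), $4\pi\sigma^2$ is the least $\phi^4g$-perimeter of a set between $E$ and $\Omega$, so $\sigma$ is continuous. Let $c$ be the largest principal radius of curvature of $\Sigma\subset\R^3$. On $\{\rho\ge1\}$, the function $2\log(\rho+c)$ is a subsolution of the flow for every $h$ in the family. Hence the functions $u$ are uniformly proper. They are uniformly Lipschitz on compact sets by \cite[Theorem 3.1]{HI}. The compactness theorem \cite[Theorem 2.1]{HI}, which allows smoothly converging metrics, and the uniqueness theorem \cite[Theorem 2.2]{HI} now give (v).
\end{proof}

We next choose the function $\Psi$ of Lemma \ref{calib}. Fix $0<n<1$ and put $Z=1+n$. Let $\kappa=1$ if $n<2/3$ and $\kappa=0$ otherwise, and let
\[
\psi(r)=(1-n)^2\Big(r+\kappa\,\frac{(r-R)^2}{2R}\Big).
\]
Then $\psi'>0$ and $\psi'(r)/r$ is nonincreasing. For $r>0$ and $y\ge0$, the equation $x\sqrt{\psi'(r+x)}=ry$ has a unique solution $x\ge0$, which is smooth in $(r,y)$. Define
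\[
p=\sqrt{\psi'(r+x)},\qquad P=y+p,\qquad \Psi(r,y)=\psi(r+x)+ry^2+ryp .
\]
For $y>0$, $\Psi$ is the minimum over $x>0$ of $\psi(r+x)+ry^2+r^2y^2/x$. Therefore
\begin{equation}\label{HJ}
\Psi_r=P^2,\qquad \Psi_y=2rP,\qquad \Psi(r,0)=\psi(r).
\end{equation}
If $\kappa=0$, then $p=1-n$ and $\Psi=r(y+1-n)^2$. If $\kappa=1$ and $y\le n$, then
\begin{equation}\label{xbound}
p\ge(1-n)\sqrt{r/R},\qquad x\le\frac n{1-n}\sqrt{rR}.
\end{equation}
In both cases $P/r$ is bounded for $0\le y\le n$ and $r$ bounded away from zero.

\begin{lemm}\label{algebra}
Let $R(1-n^2)\le s\le R$, $\zeta\ge1$ and $\sigma=s/\zeta$. Put
\begin{equation}\label{q}
q(z)=\sigma\,(1-n/\zeta)\,z(Z-z).
\end{equation}
Let $\langle\cdot\rangle$ be the mean for a probability measure on $[1,Z]$ with $\langle z^2\rangle\ge\zeta^2$. Then
\[
\big\langle\, n\sigma+q(z)+\Psi(\sigma,z-1)\,\big\rangle\ge s .
\]
\end{lemm}

\begin{proof}
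Note that $\zeta\le Z$. Write $y=z-1$ and $x=x(\sigma,y)$. Direct expansion gives
\begin{equation}\label{identity}
n\sigma+q(z)+\Psi(\sigma,y)-s=\sigma\Big(c\,(z-\zeta)+\frac n\zeta(z-\zeta)^2\Big)+\Gamma,
\end{equation}
where $c=Z(1-n/\zeta)\in(0,1]$ and
\[
\Gamma=\Psi(\sigma,y)-\sigma(z-n)^2=\kappa\,\frac{(1-n)^2(\sigma+x-R)^2}{2R}+\frac{(\sigma y-(1-n)x)^2}{x}\ge0 .
\]
The last term is read as $0$ when $y=0$.

If $\langle z\rangle\ge\zeta$, we are done. Otherwise let $V$ be the variance of $z$. From $\zeta^2\le\langle z\rangle^2+V$ we get $\zeta-\langle z\rangle\le V/(\zeta+1)$. So the mean of the first term on the right of \eqref{identity} is at least
\begin{equation}\label{deficit}
-\frac{\sigma^2V}{s}\Big(\frac\zeta{\zeta+1}-n\Big)\ge-\frac{\sigma^2V}s\cdot\frac{1-n-n^2}{2+n}.
\end{equation}
This is nonnegative if $n\ge2/3$.

If $n<2/3$, the Cauchy--Schwarz inequality, \eqref{xbound} and $\sigma\le R$ give
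\[
\Gamma\ge\frac{(\sigma y+(1-n)(\sigma-R))^2}{2R+x}\ge\frac{1-n}{(2-n)R}\,\big(\sigma y+(1-n)(\sigma-R)\big)^2 .
\]
Since $s\ge R(1-n^2)$, we conclude that
\[
\langle\Gamma\rangle\ge\frac{\sigma^2V}{s}\cdot\frac{(1-n)(1-n^2)}{2-n}.
\]
This compensates \eqref{deficit}, because $(1-n)(1-n^2)=1-n-n^2+n^3$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{main}]
Approximating $E$ from outside in $C^1\cap W^{2,2}$, we may assume that $\p E$ is smooth. Filling in the components of the complement that do not meet $\Sigma$ does not decrease $\hm(E)$. So we may assume that $D=\Omega\setminus E$ is connected. Put
\[
\mu=m_{BY}(\Sigma),\quad m=\hm(E),\quad A(E)=4\pi s^2,\quad n=\sqrt{1-2m/R}.
\]
Then $0<n<1$ and $R(1-n^2)=2m\le s<R$. We must show that $\mu\ge R(1-n)$.

Let $0<\e<1$. Constants $C$ below are independent of $\e$, and $o(1)$ refers to $\e\to0$. Normals $\nu$ point out of $E$ and out of $\Omega$, and $H$ denotes mean curvature for $g$.

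\medskip\noindent\emph{Step 1. The coupled problem.}
Given smooth functions $0\le f\le L$ on $D$ and $0\le b\le L$ on $\p E$, solve
\begin{equation}\label{pde}
\Delta_g\phi=f\phi\ \text{ in }D,\qquad \p_\nu\phi=b\phi\ \text{ on }\p E,\qquad \phi=1\ \text{ on }\Sigma .
\end{equation}
The constant $L$ will be fixed below. The maximum principle and comparison with the case $f=b=L$ give $C^{-1}\le\phi\le1$. By elliptic estimates, $\phi$ is bounded in $W^{1,2}(D)$, in some $C^{0,\alpha}(D)$, and in $C^1$ near $\Sigma$, with bounds depending on $f,b$ only through $L$.

Put $z=\phi^{-2}\ge1$. The metric $\phi^4g=z^{-2}g$ satisfies
\begin{equation}\label{conf}
\begin{gathered}
\tilde S=z^2(S-8f)\ge-8z^2f\ \text{ in }D,\qquad \tilde H=z(H+4b)\ \text{ on }\p E,\\
H\le\tilde H=H+4\p_\nu\phi\le C\ \text{ on }\Sigma .
\end{gathered}
\end{equation}

Take smooth partitions of unity $\{\chi_i\}$ on $D$ and $\{\chi_j'\}$ on $\p E$, finite in number, whose supports have diameter at most $\e$. Consider only $f=\sum f_i\chi_i$ and $b=\sum b_j\chi'_j$, with $(f_i,b_j)$ in the cube where all entries lie in $[0,L]$. Extend $\log\phi$ into $E$ by a fixed continuous linear operator. Lemma \ref{ext} gives metrics $h$ on $M$. Let $u,\sigma,r$ belong to the flow from $E$ in $(M,h)$. Define
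\[
\hat z=\min\{z,Z\},\qquad y=\hat z-1,\qquad \xi=\sqrt{\hat z(Z-\hat z)/n},
\]
and
\[
F=\frac{P(r,y)^2}{4nr^2z^2}\ \text{ on }D,\qquad B=\frac14\Big(\frac{2\xi}{\sigma z}-H_+\Big)_+\ \text{ on }\p E .
\]
In $F$ and $B$ we temporarily replace $r$ and $\sigma$ by their maxima with $s/3$. Then $F$ and $B$ have an upper bound depending only on $n,R,s$, which we take as $L$.

Using the measures of $g$, define a map of the cube to itself by
\[
f_i\mapsto\eta\Big(\frac{\min_{\operatorname{supp}\chi_i}z-Z}{\e}\Big)\frac{\int\chi_iF}{\int\chi_i},\qquad
b_j\mapsto\frac{\int\chi_j'B}{\int\chi_j'} .
\]
It is continuous by Lemma \ref{ext}(v), so it has a fixed point by Brouwer's theorem. From now on we work at this fixed point.

By the H\"older bound, $f$ and $b$ vanish wherever $z>Z+C\e^\alpha$. Testing \eqref{pde} with the positive part of $(Z+C\e^\alpha)^{-1/2}-\phi$ shows that this set is empty. Since $E'\subset\subset\Omega$, we obtain
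\begin{equation}\label{cap}
1\le z\le Z+o(1),\qquad \frac s{Z+o(1)}\le\sigma\le s .
\end{equation}
In particular, the truncation at $s/3$ is inactive for small $\e$.

\medskip\noindent\emph{Step 2. Uniform estimates.}
In the rest of the proof, norms and measures are those of $h$ unless stated otherwise. Let $U_\ell=\Omega\cup\{0\le\rho\le\ell\}$. On $U_2\setminus E$, the metrics $h$ are uniformly equivalent to a fixed metric. We claim that
\begin{equation}\label{apriori}
\sup_{U_1}u\le C,\qquad J:=\int_{U_1}|\nabla u|^2\le C .
\end{equation}

By (F2), $\int_{U_2}|\nabla u|\le C$. As $u=0$ on $E$, the Poincar\'e inequality gives $\int_{U_2}u\le C$. Fix $t>0$, and let $V(\ell)$ be the volume of $U_\ell\setminus E_t$. Then $V(2)\le C/t$. For a.e.\ $\ell\in(1,2)$, (F2) applied to $E_t\cup U_\ell$ gives $|N_t\cap U_\ell|\le|\p U_\ell\setminus E_t|$. The isoperimetric inequality in $U_2$ then gives $V^{2/3}\le CV'$. So $V(1)>0$ implies $V(2)\ge C^{-1}$, which is false for $t$ above a uniform constant $T$. Hence $u\le T$ on $U_1$.

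By \eqref{conf} and Lemma \ref{ext}(ii), the negative part of the scalar curvature of $h$ on $M\setminus E$ is supported in $U_1$ and bounded in $L^2$. Also $m_H(N_0)\ge-C$, by (F1) and \eqref{conf}. Thus (F3) gives $\int_{N_t}H_{N_t}^2\le C(1+J^{1/2})$ for $t\le T$. By the coarea formula,
\[
J\le\int_0^T\!\!\int_{N_t}H_{N_t}\,dt\le C(1+J^{1/2})^{1/2}.
\]
Since $J$ is finite, \eqref{apriori} follows.

The functions $F$ are therefore bounded in $W^{1,2}(D)$, and so precompact in $L^2$. The operators $\Pi F=\sum_i\chi_i\int\chi_iF/\int\chi_i$ are contractions of $L^2(D,g)$ and converge strongly to the identity as $\e\to0$. The functions $B$ are equicontinuous. Consequently
\begin{equation}\label{errors}
\begin{gathered}
f\le\Pi F\ \text{ on }D,\qquad f=\Pi F\ \text{ on }\{z\le Z\},\\
\|\Pi F-F\|_{L^2}+\|b-B\|_{L^\infty}=o(1).
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 3. The loss and the gain.}
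By Lemma \ref{ext}(i),(ii), (F3) and \eqref{conf}--\eqref{errors},
\begin{equation}\label{loss}
\mu-\frac1{2\pi}\int_\Sigma\p_\nu\phi\ \ge\ m_{ADM}(h)\ \ge\ m_H(N_0)-\frac1{8\pi n}\int_D\frac{P^2}{r^2}|\nabla r|-o(1).
\end{equation}

To estimate the flux, let $\Xi=\phi\xi=\sqrt{(Z-z)_+/n}$. It equals $1$ on $\Sigma$ and is a nondecreasing function of $\phi$. Test \eqref{pde} with the Lipschitz function $(\Xi-\delta)_+$ and let $\delta\downarrow0$. All terms are nonnegative, so monotone convergence applies. Written in the metric $h=z^{-2}g$, the result is
\[
\int_\Sigma\p_\nu\phi=\int_{D\cap\{z<Z\}}\Big(\frac{|\nabla z|^2}{4n\xi}+\xi z^2f\Big)+\int_{\p E}\xi zb .
\]
By \eqref{errors} we may replace $f,b$ by $F,B$. The arithmetic--geometric mean inequality then gives
\begin{equation}\label{gain}
\int_\Sigma\p_\nu\phi\ge\frac1{2n}\int_D\frac Pr\,|\nabla y|+\int_{\p E}\xi zB-o(1).
\end{equation}
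Combining \eqref{loss}, \eqref{gain} and \eqref{HJ}, we obtain
\begin{equation}\label{sum}
2n\mu\ge2n\,m_H(N_0)+\frac n\pi\int_{\p E}\xi zB+I-o(1),
\end{equation}
where
\[
I=\frac1{4\pi}\int_D\frac{\Psi_y|\nabla y|-\Psi_r|\nabla r|}{r^2}.
\]

\medskip\noindent\emph{Step 4. The terms on $\p E$.}
Let $d\omega$ be the area measure of $h$ divided by $4\pi\sigma^2$. It is a probability measure on $N_0$. Put $\zeta=s/\sigma\ge1$, and $\lambda=\sigma zH_+/2$ on $\p E$. By the definition of $m$,
\[
s-2m=\sigma\zeta\int_{\p E}\lambda^2\,d\omega .
\]
We have $zB=(\xi-\lambda)_+/2\sigma$. So on $\p E$ we have $\sigma\tilde H/2\le\max\{\lambda,\xi\}+o(1)$. By (F1),
\[
2n\,m_H(N_0)\ge n\sigma-n\sigma\int_{\p E}\max\{\lambda,\xi\}^2\,d\omega-o(1).
\]
Moreover,
\[
\zeta\lambda^2+2n\xi(\xi-\lambda)_+-n\max\{\lambda,\xi\}^2\ge n(1-n/\zeta)\,\xi^2 .
\]
For $\lambda\le\xi$ the difference of the two sides is $(\zeta\lambda-n\xi)^2/\zeta$. For $\lambda\ge\xi$ the inequality follows from $\zeta\ge n$. With $q$ as in \eqref{q}, the estimate \eqref{sum} now becomes
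\begin{equation}\label{sum2}
2n\mu+s-2m\ge n\sigma+\int_{\p E}q(\hat z)\,d\omega+I-o(1).
\end{equation}

\medskip\noindent\emph{Step 5. Conclusion.}
For small $\e$ we have $p(\sigma,y)\ge(1-n)/2$. This is clear if $\kappa=0$. If $\kappa=1$, it follows from \eqref{xbound}, because $s/Z\ge R(1-n)>R/3$ and hence $\sigma\ge R/4$ by \eqref{cap}. Therefore
\[
|q'(\hat z)|\le\sigma(2y+1-n)\le\Psi_y(\sigma,y).
\]
On $E'\setminus E$ we have $r=\sigma$. Apply Lemma \ref{jump} there, and Lemma \ref{calib} on $\Omega\cap\{u>0\}$. Since $\psi(R)=R(1-n)^2$, \eqref{sum2} gives
\begin{equation}\label{final}
2n\mu+s-2m+R(1-n)^2\ge\int_{N_0}\big(n\sigma+q(\hat z)+\Psi(\sigma,\hat z-1)\big)\,d\omega-o(1).
\end{equation}

The $g$-area of $N_0$ is at least $A(E)$, which says that $\int_{N_0}z^2\,d\omega\ge\zeta^2$. Also $z-\hat z=o(1)$. Along a sequence $\e\to0$, the numbers $\sigma$ converge, and the distributions of $\hat z$ on $N_0$ converge weakly to a probability measure on $[1,Z]$. Lemma \ref{algebra} applies to the limit, so the right side of \eqref{final} has limit at least $s$. Hence
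\[
2n\mu\ge2m-R(1-n)^2=2nR(1-n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the equality case]
A Schwarzschild annulus gives equality by direct computation. Conversely, suppose that equality holds for a strictly minimizing hull $E$. Put $m=m_H(\p E)$, $V(\varrho)=\sqrt{1-2m/\varrho}$ and $n=V(R)$. Since $E$ is a minimizing hull, its complement is connected. Extend $g$ by Lemma \ref{ext}, run the flow from $E$, and let
\[
T=\sup\{t:E_t\subset\subset\Omega\}.
\]
As $t'\downarrow t$, the sets $E_{t'}$ converge to the strictly minimizing hull $E_t^+$ of $E_t$. So Lemma \ref{ext}(iii) shows that $T>0$ and that $N_T$ meets $\Sigma$.

For $t<T$, monotonicity shows that $N_t$ and $\p E_t^+$ have Hawking mass at least $m$. By \eqref{mainineq}, both have Hawking mass at most $m$. We are thus in the equality case of the Geroch formula, which is analyzed in \cite[\S8]{HI}. That argument shows first that $N_t$ and $\p E_t^+$ have constant mean curvature. For $t>0$ this constant is positive, since the area exceeds $16\pi m^2$. As $\p E_t^+\setminus N_t$ is minimal, there are no jumps. The rest of that argument shows that the flow is smooth on $\{0<u<T\}$, and that this region is a Schwarzschild annulus of mass $m$ with area radius $r$.

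It remains to show that $N_T=\Sigma$. Fix $0<t<T$, and let $\varrho$ be the area radius of $N_t$. For $j\in C^\infty(N_t)$, let $v_j$ be harmonic in $\Omega\setminus E_t$, with $v_j=0$ on $\Sigma$ and $-\p_\nu v_j=j$ on $N_t$. Extend it smoothly into $E_t$. For small $\delta$ of either sign, \eqref{mainineq} applies to $E_t$ in the metric $(1-\delta v_j)^4g$.

The set $E_t$ is the unique minimizer in the definition of $A(E_t)$ at $\delta=0$. So the minimizers for nearby $\delta$ converge to it, together with their perimeter measures, and $A(E_t)$ has derivative $-4\int_{N_t}v_j$ at $\delta=0$. It follows that
\[
\frac{d}{d\delta}\hm(E_t)=-\frac m{2\pi\varrho^2}\int_{N_t}v_j-\frac{V(\varrho)}{2\pi}\int_{N_t}j,\qquad
\frac d{d\delta}m_{BY}(\Sigma)=-\frac1{2\pi}\int_{N_t}j .
\]
Because equality holds at $\delta=0$, the first derivative is $n$ times the second. Green's identity gives $\int_{N_t}v_j=\int_{N_t}v_1j$. Since $j$ is arbitrary, the function $v=m\varrho^{-2}v_1$ equals $n-V(\varrho)$ on $N_t$.

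Thus $v$ has the same Cauchy data on $N_t$ as the harmonic function $n-V(r)$. By unique continuation they agree on $\{t<u<T\}$, so $v$ is constant on $N_T$. The constant is zero, because $N_T$ meets $\Sigma$. But $v>0$ away from $\Sigma$ by the maximum principle. Hence $N_T=\Sigma$.
\end{proof}

\begin{rema}\rm
Let $\Lambda=\frac1{8\pi}\int_\Sigma H_0$. Miao \cite[\S4]{M2} introduced the quantity $m_2(\Sigma)=m_{BY}-m_{BY}^2/2\Lambda$ and showed that it dominates the Hawking mass of $\Sigma$ itself. Minkowski's inequality $\Lambda\ge R$ and the bound $m_{BY}<\Lambda$ give $\M(\Sigma)\le m_2(\Sigma)$. So $m_2(\Sigma)$ dominates the Hawking mass of every connected minimizing hull in $\Omega$.
\end{rema}

\section{Sufficient conditions for the existence of horizons}

In this section $S\ge0$ on $\Omega$. Minimizing hulls in $\Omega$ obey \eqref{new} whether or not there is a horizon. To detect one, we follow Shi and Tam and use sets that are minimizing only in a subdomain.

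Let $U$ be a smooth open subset of the interior of $\Omega$ such that $\Omega\setminus U$ is connected. Let $E\subset\subset U$ be a connected minimizing hull in $U$ with $C^2$ boundary. Consider the connected, properly embedded minimal surfaces in $U\setminus\overline E$ whose closures meet both $\p E$ and $\p U\setminus\Sigma$. Let $a(E,U)$ be the infimum of their areas, or $\infty$ if there are none. Define
\[
m^*(\Omega)=\sup_{E,U}\sqrt{\frac{\min\{|\p E|,\,a(E,U)\}}{16\pi}}\Big(1-\frac1{16\pi}\int_{\p E}H^2\Big).
\]
When $U\subset\subset\Omega$, the corresponding term depends only on the metric in $U$.

The invariant $m(\Omega)$ of \cite[\S2]{ST2} is the supremum of $\alpha\,m_H(\p E)$ over $E\subset\Omega_1\subset\subset\Omega_2$, with $E$ a hull in $\Omega_2$ as above. Here $\alpha^2=\min\{1,a_0/|\p\Omega_1|\}$, and $a_0$ is the Meeks--Yau lower bound for the area of a minimal surface that crosses the region between $\Omega_1$ and $\p\Omega_2$. We take $\Omega\setminus\Omega_2$ connected in this definition also. That condition ensures that a hull which leaves $\Omega_2$ has a boundary point outside $\Omega_2$, a fact used both below and in \cite{ST2}. Since $a_0\le a(E,\Omega_2)$ and $|\p E|\le|\p\Omega_1|$, and since small balls show that $m^*(\Omega)\ge0$, we have
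\[
m(\Omega)\le m^*(\Omega).
\]

\begin{theo}\label{horizon}
Let $(\Omega,g)$ be a compact, simply connected three manifold with nonnegative scalar curvature, whose boundary $\Sigma$ is connected and has positive Gauss and mean curvature. If $\Omega$ contains no horizon, then
\[
m(\Omega)\le m^*(\Omega)\le\M(\Sigma).
\]
In the second inequality, $\M$ cannot be replaced by a smaller continuous function of $|\Sigma|$ and $m_{BY}(\Sigma)$.
\end{theo}

\begin{proof}
Let $E$ and $U$ be as in the definition of $m^*(\Omega)$. Since $\M(\Sigma)\ge0$, we may assume $\int_{\p E}H^2<16\pi$. Let $E'\subset\subset\Omega$ be the strictly minimizing hull of $E$ in $\Omega$, so that $A(E)=|\p E'|$. Both $E'$ and its complement are connected. As $\Omega$ is simply connected, $\p E'$ is connected. We use the dichotomy from the proof of \cite[Theorem 3.2]{ST2}.

Suppose $\p E'\subset U$. The connected set $\Omega\setminus U$ contains $\Sigma$ and misses $\p E'$, so $E'\subset\subset U$. Hence $|\p E'|\ge|\p E|$.

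Suppose $\p E'\not\subset U$. The surface $\p E'$ meets $\p E$, since otherwise it would be a horizon. Then some component of $\p E'\cap(U\setminus\overline E)$ has closure meeting both $\p E$ and $\p U\setminus\Sigma$. This component is minimal, so $|\p E'|\ge a(E,U)$.

In both cases, the term of $(E,U)$ in $m^*(\Omega)$ is at most $\hm(E)$. By Theorem \ref{main} and the bound $\hm(E)<R/2$, we have $\hm(E)\le\M(\Sigma)$.

Finally, taking $U$ to be the interior of $\Omega$ shows that $m^*(\Omega)$ dominates the Hawking mass of every smooth connected minimizing hull in $\Omega$. The last assertion therefore follows from Proposition \ref{examples}.
\end{proof}

The same threshold applies to the second criterion of Shi and Tam. Following their terminology, call $\p E$ a round sphere if it is smooth and connected, $E\subset\subset\Omega$, and $E$ has least perimeter among the subsets of $\Omega$ with its volume.

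\begin{coro}\label{cor}
Let $\Omega$ be as in the first sentence of Theorem \ref{horizon}. Then $\Omega$ contains a horizon if $m^*(\Omega)>\M(\Sigma)$, or if some round sphere has Hawking mass greater than $\M(\Sigma)$.
\end{coro}

\begin{proof}
The first statement is Theorem \ref{horizon}. By \cite[Lemma 3.6]{ST2}, if $\Omega$ has no horizon, then every round sphere bounds a minimizing hull. The second statement thus follows from \eqref{new}.
\end{proof}

\begin{rema}\rm
Whenever $m_{BY}(\Sigma)>0$, the threshold $\M(\Sigma)$ is strictly below the threshold $m_{BY}(\Sigma)$ of \cite{ST2}. For round boundaries their ratio tends to $1/2$ as $H\to0$. For the elongated boundaries of Proposition \ref{examples} it is arbitrarily small.
\end{rema}

\end{document}
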